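\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{exs}{Examples}
\newtheorem{rem}[prop]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rmd}{\mathrm d}
\newcommand{\rme}{\mathrm e}
\newcommand{\act}{\mathcal A}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{Null-homologous links on almost every energy level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We slice holomorphic curves by the level sets of an arbitrary Hamiltonian
and show that, on almost every level, the slices converge to periodic
orbits. This gives a strong form of the almost existence theorem: in
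$\R^{2n}$, in subcritical and flexible Weinstein manifolds, and in a large
class of cotangent bundles, almost every compact energy level carries
finitely many periodic orbits whose homology classes in that level add up
to zero. In particular, the strong Weinstein conjecture holds for all
contact type hypersurfaces in the cotangent bundle of a closed manifold of
dimension at least three with finite fundamental group.
\end{abstract}

\maketitle

\section{Introduction}

Viterbo's solution of the Weinstein conjecture in $\R^{2n}$ has been
strengthened in two directions. Hofer--Zehnder~\cite{hoze87} and
Struwe~\cite{stru90} removed the contact condition: almost every level of
a proper Hamiltonian carries a periodic orbit.
Geiges--Zehmisch~\cite{geze12} kept the contact condition and improved the
conclusion. They found a null-homologous Reeb link, as the strong Weinstein
conjecture of Abbas et al.~\cite{ach05} demands, on every contact type
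hypersurface in a subcritical Stein manifold or in a cotangent bundle
$T^*(Q\times S^1)$. Their links are the asymptotic orbits of holomorphic
buildings in a symplectisation, and a general energy level has no such
symplectisation.

Here we show that the two improvements hold simultaneously, and in a much
larger class of manifolds. Following an idea of Fish--Hofer~\cite{fiho22},
we degenerate the almost complex structure along a whole interval of energy
levels. We do not take a limit of holomorphic curves, however. We intersect
the curves with one level and take a limit of the resulting loops. An exact
formula for the area (Lemma~\ref{lem:area}) reduces this step to the
Arzel\`a--Ascoli theorem, and no homological information is lost.

The main technical result is Theorem~\ref{thm:main}. It produces
null-homologous links on almost every level, with an integral bound on
their total period. Corollary~\ref{cor:main} applies it to Weinstein
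manifolds that are uniruled in the sense of Floer theory.

Section~\ref{section:applications} contains the applications. They concern
$\R^{2n}$, where the statement already appears to be new and the bound is
sharp, as well as subcritical and flexible Weinstein manifolds
(Corollary~\ref{cor:flexible}). In dimension $n\geq 3$ we treat the cotangent
bundles of all manifolds with finite fundamental group and many others
(Corollary~\ref{cor:cotangent}), and the levels enclosing the zero section
in any cotangent bundle (Corollary~\ref{cor:zero}). The strong Weinstein
conjecture for contact type hypersurfaces, and its analogue for stable
hypersurfaces, are deduced in Corollary~\ref{cor:Weinstein}.

In these examples the existence of a single periodic orbit was known,
see \cite{afo17,frpa17,frsc07,hovi88,vite99}. Our contribution is the
homological relation between the orbits. We do not settle the Weinstein
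conjecture for arbitrary hypersurfaces in the cotangent bundle of an
aspherical manifold.

The proofs occupy the last two sections. In Section~\ref{section:slicing} we
pass from holomorphic curves to links, and in Section~\ref{section:curves}
we construct the curves. We close with a comparison with the work of
Fish--Hofer.

\section{The strong almost existence property}

Throughout, $(V,\omega)$ is a connected symplectic manifold without boundary
of dimension $2n\geq 4$. Homology has integer coefficients unless stated
otherwise. A smooth function $H\colon V\to\R$ is \emph{exhausting} if it is
proper and bounded below. Its Hamiltonian vector field $X$ is given by
$i_X\omega=-\rmd H$, and we write $M_c=H^{-1}(c)$.

\begin{defn}
A \textbf{link} on a regular level $M_c$ is a non-empty finite family of
periodic orbits $\gamma_i\colon\R/T_i\Z\to M_c$ of~$X$. The periods $T_i>0$
need not be minimal, and $\sum T_i$ is called the \textbf{total period}.
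The link is \textbf{null-homologous} if $\sum[\gamma_i]=0$ in $H_1(M_c)$.
\end{defn}

Let $T_H(c)\in(0,\infty]$ be the infimum of the total periods of
null-homologous links on~$M_c$. Near a regular level the periods are bounded
away from zero, so a sequence of links of bounded total period has a
convergent subsequence. Hence a finite infimum is attained, and $T_H$ is
lower semicontinuous on the set of regular values. In particular, it is
measurable.

\begin{defn}
The manifold $V$ has the \textbf{strong almost existence property} if, for
every exhausting~$H$, we have $T_H(c)<\infty$ for almost all $c>\min H$.
\end{defn}

Only compact sublevel sets enter this definition. So the property is
inherited by every manifold whose compact subsets have neighbourhoods that
embed symplectically, in codimension zero, into manifolds with the property.
As in~\cite{geze12}, a closed contact manifold is said to satisfy the
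\emph{strong Weinstein conjecture} if \emph{each} of its contact forms has a
null-homologous link of Reeb orbits.

\begin{exs}
(1) One cannot ask for a single null-homologous orbit. The boundary of a
small tubular neighbourhood of a Lagrangian torus in $\R^{2n}$ is the
cosphere bundle of a flat torus. Each of its closed characteristics has
infinite order in homology, and so has each one on the nearby levels.

(2) One cannot ask for a link on every regular level, since there are
smooth counterexamples to the Hamiltonian Seifert conjecture~\cite{ginz97}.

(3) Strong almost existence does not follow from almost existence. Let $B$
be a closed symplectic manifold and take $H=|z|^2$ on $B\times\C$. Every
regular level $B\times S^1$ is displaceable and filled by periodic orbits,
but no link is null-homologous.
\end{exs}

\section{The main technical result}

\subsection{Ruled domains}
By a \emph{domain} we mean a compact submanifold $K\subset V$ of codimension
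zero. The following is a weak form of McLean's notion of
uniruledness~\cite{mcle14}. It places no restriction on the topology of the
curves.

\begin{defn}
Let $U\subset\Int K$ be open and non-empty, and let $A>0$. The pair $(K,U)$ is
\textbf{$A$-ruled} if for every $\omega$-compatible almost complex
structure $J$ on $V$ there are a compact connected Riemann surface~$S$ and a
smooth map $u\colon S\to V$ with the following properties:
\begin{itemize}
\item[(R1)] $u(\partial S)\subset V\setminus K$, and $u(S)$ meets both $U$
and $V\setminus K$.
\item[(R2)] $u$ is $J$-holomorphic at all points of
$S_0:=u^{-1}(K\setminus U)$.
\item[(R3)] $\int_{S_0}u^*\omega\leq A$.
\end{itemize}
If $S$ can always be taken to be a disc, the pair is $A$-ruled \textbf{by
discs}. The domain $K$ is \textbf{$A$-ruled} if $(K,U)$ is $A$-ruled for
every~$U$.
\end{defn}

If the preimage of $K$ in a finite covering of $V$ is $A$-ruled (by discs),
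then so is~$K$: lift $J$ and $U$, and project the curve.

\subsection{The main theorem}

\begin{thm}
\label{thm:main}
Let $(K,U)$ be $A$-ruled, and assume that $H_2(K,\partial K)=0$. Let $H$ be
an exhausting function, and let $a<b$ be such that $U\subset\{H\leq a\}$ and
$\{H\leq b\}\subset K$. Then
\[ \int_a^b T_H(c)\,\rmd c\leq A. \]
In particular, $M_c$ carries a null-homologous link for almost every
$c\in(a,b)$.

If $(K,U)$ is $A$-ruled by discs, then for almost every $c\in(a,b)$ there is
a null-homologous link all of whose components are contractible in~$V$, and
one of whose components is contractible in $\{H\leq c\}$ or in $\{H\geq c\}$.
\end{thm}

When $K$ itself is $A$-ruled, we may let $a$ decrease to $\min H$.

\begin{rem}
\label{rem:homology}
Lefschetz duality gives $H_2(K,\partial K)\cong H^{2n-2}(K)$. A Weinstein
domain is homotopy equivalent to a complex of dimension at most~$n$, and at
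most $n-1$ if it is subcritical. So the homological assumption holds for all
Weinstein domains with $n\geq 3$, and for subcritical ones with $n\geq 2$.
Example~(3) shows that it cannot be dropped.
\end{rem}

\subsection{Uniruled Weinstein manifolds}
Let $V$ be the completion of a Liouville domain~$W$. The constant loops
give maps from $H_{2n}(W,\partial W)$ to the symplectic homology of $W$ and
to its $S^1$-equivariant symplectic homology, see \cite{vite99,booa17}. We
work over a field, and we allow twisting by a rank one local system on the
space of contractible loops that is trivial over the constant loops.

\begin{defn}
We call $V$ \textbf{Floer uniruled} if, for some such choice of
coefficients, one of these two maps sends the fundamental class
$[W,\partial W]$ to zero.
\end{defn}

Symplectic homology is a direct limit of Floer homologies of Hamiltonians
that are linear at infinity. So the fundamental class then vanishes at some
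finite slope~$A'$, which we take not to be a Reeb period of $\partial W$.

\begin{prop}
\label{prop:Floer}
In this situation, every domain $K\subset\Int W$ is $A$-ruled by discs for
every $A>A'$.
\end{prop}

This is essentially due to Zhou~\cite{zhou21,zhou22}. We give a proof of the
form we need in Section~\ref{subsection:Floer}. The Liouville flow allows us
to make $W$ as large as we like, so we arrive at the following statement.

\begin{cor}
\label{cor:main}
Let $V$ be a Weinstein manifold of finite type with a Floer uniruled finite
covering. Assume that $n\geq 3$, or that $V$ is subcritical. Then $V$ has
the strong almost existence property. For every exhausting $H$, the function
$T_H$ is integrable over each interval $(\min H,b)$, and almost every level
carries a link with the contractibility properties in
Theorem~\ref{thm:main}.\qed
\end{cor}

\section{Applications}
\label{section:applications}

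\subsection{Subcritical and flexible Weinstein manifolds}
Write $Z_r=\C^{n-1}\times B^2_r$ for the open symplectic cylinder of
radius~$r$.

\begin{cor}
\label{cor:flexible}
Subcritical Weinstein manifolds of dimension at least four and flexible
Weinstein manifolds of dimension at least six have the strong almost
existence property. If $H$ is exhausting on $\R^{2n}$ and
$\{H\leq b\}\subset Z_r$, then
\[ \int_{\min H}^b T_H(c)\,\rmd c\leq\pi r^2. \]
\end{cor}

\begin{proof}
Each compact subset lies in a subcritical or flexible Weinstein domain, and
the symplectic homology of such a domain is zero \cite{ciel02,bee12,musi18}.
So Corollary~\ref{cor:main} applies to its completion.

For the inequality, choose concentric ellipsoids with
$\{H\leq b\}\subset K\subset\Int W$ and $W\subset Z_r$. The fundamental class
of an ellipsoid vanishes at every slope above its smallest Reeb period, and
for $W$ this period is less than $\pi r^2$. Hence $K$ is $\pi r^2$-ruled.
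\end{proof}

The constant is optimal, as one sees from $H=\pi|z|^2$, for which $T_H\equiv 1$.

\subsection{Cotangent bundles}
A closed oriented manifold $Q$ is \emph{rationally inessential} if its
fundamental class maps to zero in $H_*(B\pi_1(Q);\Q)$.

\begin{cor}
\label{cor:cotangent}
Let $Q$ be a closed connected manifold of dimension $n\geq 3$. Suppose that
some oriented finite covering $Q'$ of $Q$ satisfies one of the following
conditions:
\begin{itemize}
\item[(i)] $Q'$ is rationally inessential;
\item[(ii)] the Hurewicz map $\pi_2(Q')\to H_2(Q')$ is non-zero.
\end{itemize}
Then $T^*Q$ has the strong almost existence property. In particular, this is
so whenever $\pi_1(Q)$ is finite.
\end{cor}

\begin{proof}
In case~(i), the fundamental class vanishes in the rational equivariant
symplectic homology of $T^*Q'$, with coefficients twisted by the transgression
of $w_2(Q')$. This is a consequence of Goodwillie's theorem, see
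\cite{frpa17,zhou22}. In case~(ii), Albers et al.~\cite{afo17} construct a
local system of the kind allowed above for which the symplectic homology of
$T^*Q'$ is zero on contractible loops. In both cases we may apply
Corollary~\ref{cor:main}. If $\pi_1(Q)$ is finite, the universal covering
satisfies~(i).
\end{proof}

Compact subsets of $T^*(Q\times S^1)$ embed into the subcritical manifold
$T^*Q\times\C$, as was observed in~\cite{geze12}. So these cotangent bundles
have the strong almost existence property, too. For the levels considered by
Hofer--Viterbo~\cite{hovi88} we need no assumption on the topology of~$Q$.

\begin{cor}
\label{cor:zero}
Let $Q$ be any closed connected manifold of dimension $n\geq 3$, and let $H$
be exhausting on $T^*Q$. Then $M_c$ carries a null-homologous link for almost
every $c>\max_Q H$, where $Q$ is identified with the zero section. If
$H(q,0)\leq H(q,p)$ for all $(q,p)$, this holds for almost every $c>\min H$.
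\end{cor}

\begin{proof}
If $Q$ is simply connected, use Corollary~\ref{cor:cotangent}. Otherwise,
given $\max_QH<a<b$, choose a neighbourhood $U\subset\{H\leq a\}$ of $Q$ and a
disc bundle $K\supset\{H\leq b\}$. By Proposition~\ref{prop:zero} below, the
pair $(K,U)$ is $A$-ruled for some~$A$, and Theorem~\ref{thm:main} applies.

If $H(q,0)\leq H(q,p)$ and $b<\max_QH$, then $\{H\leq b\}$ misses a fibre. It
therefore lies in a disc bundle over the complement of an open ball in~$Q$.
After rounding corners this is a subcritical Weinstein domain, and we conclude
with Corollary~\ref{cor:flexible}.
\end{proof}

\subsection{The strong Weinstein conjecture}
Recall that a hypersurface $M$ is \emph{stable} if it has a $1$-form $\beta$
that does not vanish on the line field $\ker(\omega|_{TM})$ and satisfies
$\ker(\omega|_{TM})\subset\ker\rmd\beta$. Hypersurfaces of contact type are
stable.

\begin{cor}
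\label{cor:Weinstein}
Let $V$ be as in Corollary~\ref{cor:main}, for instance a cotangent bundle as
in Corollary~\ref{cor:cotangent}. Let $M\subset V$ be a closed connected
hypersurface.
\begin{itemize}
\item[(i)] If $M$ is stable, it carries a null-homologous link of closed
characteristics.
\item[(ii)] If $M$ is of contact type, the induced contact structure satisfies
the strong Weinstein conjecture. If $M$ lies in the interior of an $A$-ruled
Weinstein domain $K$ exhausting $V$ under the Liouville flow, the induced
contact form has a null-homologous Reeb link of total action at most~$A$.
\end{itemize}
\end{cor}

\begin{proof}
Since $H_{2n-1}(V;\Z_2)=0$, the hypersurface $M$ bounds a domain~$D$. So the
parallel copies of $M$ in any collar are levels of an exhausting function.

(i) There is a collar $(-\varepsilon,\varepsilon)\times M$ with
$\omega=\omega|_{TM}+\rmd(s\beta)$. For small $|s|$, the hypersurfaces
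$\{s\}\times M$ all have the same characteristics, and one of them carries a
null-homologous link.

(ii) Let $\alpha$ be the induced contact form, so that
$\omega=\rmd(\rme^s\alpha)$ on a collar $(-\varepsilon,\varepsilon)\times M$.
Choose $K$ as in the statement, with $D$ and the collar in its interior. Let
$\chi(s)$ be a monotone function equal to $1$ near the end of the collar that
lies in~$D$, and equal to $0$ near the other end. For $\tau\geq 0$ define
\[ \omega_\tau=\begin{cases}
\rmd\bigl(\rme^{s\mp\tau\chi(s)}\alpha\bigr) & \text{on the collar},\\
\rme^{\mp\tau}\omega & \text{on the rest of $D$},\\
\omega & \text{elsewhere}.
\end{cases} \]
The upper sign is used if $D$ lies on the side $s<0$, the lower sign
otherwise. These forms are symplectic. By Remark~\ref{rem:homology} we have
$H^2_c(\Int K;\R)=0$. Moser's argument therefore gives a diffeomorphism
supported in $\Int K$ that takes $\omega_\tau$ to~$\omega$. The lower sign
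cannot occur, because the $\omega_\tau$-volume of $K$ would then be unbounded
in~$\tau$. It follows that, for every $\tau$, the piece $[-\tau,0]\times M$ of
the symplectisation embeds symplectically into $(\Int K,\omega)$.

Let $\rme^f\alpha$ be any contact form for the cooriented contact structure
$\ker\alpha$. For large $\tau$, this piece contains the graph of $f+C$ in its
interior for some constant~$C$. The graph is a contact type hypersurface with
contact form $\rme^{C+f}\alpha$, so the first claim follows from~(i).

Finally, extend the function $\rme^s$ on the embedded piece to an exhausting
function $H$ whose levels $M_c$, $\rme^{-\tau}<c<1$, are the hypersurfaces
$\{\rme^s=c\}$. Its Hamiltonian vector field there is the Reeb vector field
of~$\alpha$. So $T_H(c)$ equals the least total action $T$ of a
null-homologous Reeb link. Theorem~\ref{thm:main} gives
$(1-\rme^{-\tau})T\leq A$, and we let $\tau\to\infty$.
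\end{proof}

In particular, the capacity defined by null-homologous Reeb links, which is
proposed in \cite[Section~4.2]{geze12}, is finite on bounded open subsets of
these manifolds.

\section{Slicing holomorphic curves}
\label{section:slicing}

In this section we prove Theorem~\ref{thm:main}. Fix a finite union
$I\subset(a,b)$ of compact intervals of regular values of~$H$, and put
$N=H^{-1}(I)$. This is a compact subset of $\Int K\setminus U$.

\subsection{The almost complex structures}
Near $N$ choose a vector field $Y$ with $\rmd H(Y)=1$, and set
$\lambda=i_Y\omega$. Then $\lambda(X)=1$ and $\lambda(Y)=0$. The bundle
\[ \xi=\ker\rmd H\cap\ker\lambda \]
is the symplectic complement of the span of $Y$ and~$X$. No condition is
imposed on $\rmd\lambda$. Choose an $\omega$-compatible complex structure
$J_\xi$ on~$\xi$, and write $|\zeta|^2=\omega(\zeta,J_\xi\zeta)$.

For each integer $k\geq 1$ define $J_k$ near $N$ by
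\[ J_kY=kX,\qquad J_kX=-\tfrac1kY,\qquad J_k|_\xi=J_\xi. \]
For $v=yY+xX+\zeta$ with $\zeta\in\xi$ we have
\begin{equation}
\label{eqn:metric}
\omega(v,J_kv)=ky^2+\tfrac1k x^2+|\zeta|^2.
\end{equation}
Thus $J_k$ is compatible with~$\omega$, and we extend it from $N$ to a
compatible structure on~$V$. Let $u_k\colon(S_k,j)\to(V,J_k)$ be a map with
properties (R1) to~(R3), and set $h_k=H\circ u_k$.

\subsection{The area formula}
Let $c\in I$ be a regular value of~$h_k$. By (R1), the \emph{slice}
$\Gamma_k(c)=h_k^{-1}(c)$ is a closed $1$-manifold in the interior of~$S_k$.
It is non-empty, because $S_k$ is connected and $h_k$ takes values on both
sides of~$c$. Orient it as the boundary of $\{h_k\leq c\}$.

\begin{lem}
\label{lem:area}
The form $u_k^*\lambda$ is positive on $\Gamma_k(c)$. Hence each component of
the slice can be parametrised so that its image under $u_k$ is a loop
$\gamma\colon\R/T\Z\to M_c$ with
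\begin{equation}
\label{eqn:loop}
\dot\gamma=X+\zeta,\qquad\zeta\in\xi.
\end{equation}
If we set
\[ E_k(c)=\sum_{\gamma}\int_0^T\bigl(1+k|\zeta|^2\bigr)\,\rmd t, \]
with the sum taken over the components, then $\int_IE_k(c)\,\rmd c\leq A$.
\end{lem}

\begin{proof}
We omit the index from $u_k$ and $h_k$. Let $v\neq 0$ be tangent to the slice.
Since $\rmd h(v)=0$, we can write $\rmd u(v)=xX+\zeta$. Put $w=-jv$, so that
$(w,v)$ is a positive basis. By (R2),
\[ \rmd h(w)=-\rmd H\bigl(J_k\rmd u(v)\bigr)=x/k. \]
As $\rmd h\neq 0$, we have $x\neq 0$. Moreover, $v$ gives the boundary
orientation precisely when $x>0$. Since $x=u^*\lambda(v)$, this proves the
first claim.

Normalise $v$ by $x=1$. Then \eqref{eqn:metric} gives
\[ u^*\omega(w,v)=\omega\bigl(\rmd u(v),J_k\rmd u(v)\bigr)=\tfrac1k+|\zeta|^2,
\qquad (\rmd h\wedge u^*\lambda)(w,v)=\tfrac1k. \]
So at all regular points of $h$ in $u^{-1}(N)$ we have
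\[ u^*\omega=\bigl(1+k|\zeta|^2\bigr)\,\rmd h\wedge u^*\lambda. \]
The critical values of $h$ form a null set. By the coarea formula, the
integral of $E_k$ over $I$ is the integral of $u^*\omega$ over the preimage of
the regular values in~$I$. This preimage lies in~$S_0$, where $u^*\omega\geq 0$.
Now use~(R3).
\end{proof}

\subsection{Convergence of the slices}
Set $E_k(c)=\infty$ at the critical values of~$h_k$, and define
\[ E(c)=\liminf_{k\to\infty}E_k(c). \]
By Fatou's lemma,
\begin{equation}
\label{eqn:Fatou}
\int_IE(c)\,\rmd c\leq A.
\end{equation}

\begin{lem}
\label{lem:limit}
Suppose that $E(c)<\infty$. Then there are a link on $M_c$ of total period at
most $E(c)$ and a subsequence of the slices with the following property: the
components of each $u_k(\Gamma_k(c))$ are in bijection with those of the link,
and corresponding components are freely homotopic in~$M_c$.
\end{lem}

\begin{proof}
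Pass to a subsequence with $E_k(c)\to E(c)$ and $E_k(c)\leq C$. For the loops
\eqref{eqn:loop} this means
\begin{equation}
\label{eqn:bounds}
\sum T\leq C,\qquad\sum\int_0^T|\zeta|^2\,\rmd t\leq C/k.
\end{equation}

We first bound the periods from below. Give $M_c$ the metric in which $X$ is a
unit vector orthogonal to~$\xi$, and $\xi$ has the norm chosen above. There is
a constant $C_0$ such that
\[ \Bigl|\int_\gamma\lambda\Bigr|\leq C_0\,\ell(\gamma)^2 \]
for every loop $\gamma$ in~$M_c$, where $\ell$ denotes length. For short loops
this follows from Stokes's theorem, since they bound discs of area
$O(\ell^2)$. For the others it follows from $|\int_\gamma\lambda|\leq\ell(\gamma)$.
For a loop as in \eqref{eqn:loop}, the Cauchy--Schwarz inequality now gives
\[ T=\int_\gamma\lambda\leq C_0\,T\int_0^T\bigl(1+|\zeta|^2\bigr)\,\rmd t
\leq C_0\,T\,(T+C/k). \]
Hence $T\geq 1/(2C_0)$ for large~$k$.

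By \eqref{eqn:bounds}, the number of components is therefore bounded. After
passing to a further subsequence, we may assume that there are exactly $m\geq 1$
components $\gamma_{k,1},\dots,\gamma_{k,m}$, and that their periods $T_{k,i}$
converge to numbers $T_i>0$. Embed $M_c$ in a euclidean space and regard the
loops as periodic maps on~$\R$. Then
\[ \gamma_{k,i}(t)-\gamma_{k,i}(0)-\int_0^tX(\gamma_{k,i}(t'))\,\rmd t'
=\int_0^t\zeta\,\rmd t'. \]
By \eqref{eqn:bounds}, the right-hand side tends to zero uniformly on bounded
intervals. So a subsequence of the $\gamma_{k,i}$ converges locally uniformly,
and the limit $\gamma_i$ is an orbit of $X$ of period~$T_i$. We have
$\sum T_i\leq E(c)$. Rescaled to period~$1$, the loops converge uniformly, so
$\gamma_{k,i}$ is homotopic to $\gamma_i$ in $M_c$ for large~$k$.
\end{proof}

\subsection{Proof of the main theorem}
Let $c\in I$ with $E(c)<\infty$. By (R1), the map $u_k$ represents a class in
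$H_2(V,V\setminus\Int K)$. Consider the composition
\[ H_2(V,V\setminus\Int K)\longrightarrow H_2\bigl(V,\{H\geq c\}\bigr)
\cong H_2\bigl(\{H\leq c\},M_c\bigr)\stackrel{\partial}{\longrightarrow}H_1(M_c). \]
It sends this class to the class of $u_k(\Gamma_k(c))$. The first group is
$H_2(K,\partial K)=0$, by excision. So the slices are null-homologous in~$M_c$,
and the same is true of the link from Lemma~\ref{lem:limit}. Thus
$T_H(c)\leq E(c)$, and \eqref{eqn:Fatou} yields $\int_IT_H\leq A$.

The regular values of $H$ form an open subset of full measure in $(a,b)$. It
is exhausted by an increasing sequence of sets $I$ of the kind considered.
Monotone convergence gives the inequality in the theorem.

If $S_k$ is a disc, every component of $\Gamma_k(c)$ bounds a disc in~$S_k$, so
its image is contractible in~$V$. In the interior of an innermost such disc
the function $h_k-c$ has no zeros. The image of that component is therefore
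contractible in $\{H\leq c\}$ or in $\{H\geq c\}$. By Lemma~\ref{lem:limit},
the link inherits these properties. This completes the proof of
Theorem~\ref{thm:main}.\qed

\section{Constructing the curves}
\label{section:curves}

Let $V$ be the completion of a Liouville domain $(W,\lambda_0)$, with radial
coordinate $r\geq 1$ on the cylindrical end. For a Hamiltonian $G$ we use the
action functional and the Floer equation
\[ \act(x)=\int_{S^1}x^*\lambda_0-\int_{S^1}G(x)\,\rmd t,\qquad
\partial_su+J\bigl(\partial_tu-X_G\bigr)=0. \]
Along a solution the action of $u(s,\cdot)$ increases with~$s$, and the
increase equals the energy. The differential lowers the action. Where $G$
vanishes identically, a solution is $J$-holomorphic and its energy is its
$\omega$-area. Conditions (R2) and (R3) involve $J$ only on $K\subset\Int W$, so
we may assume that $J$ is cylindrical for $r\geq 1$.

\subsection{Proof of Proposition~\ref{prop:Floer}}
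\label{subsection:Floer}
Given $U$ and~$J$, choose an open ball $B$ with $\overline B\subset U$, and a
point $p\in B$. Let $G$ be an autonomous Hamiltonian as follows. On $W$ it is
non-positive, $C^2$-small and supported in~$B$. Its only critical point in
$\{G<0\}$ is a non-degenerate minimum at~$p$, with $G(p)=-\delta$. On the end,
$G$ is a convex function of $r$ that vanishes at $r=1$ and has slope $A'$ for
$r\geq A/A'$. The constant orbit $p$ has action~$\delta$, and all other constant
orbits have action~$0$. The non-constant $1$-periodic orbits lie outside $W$
and have action at most~$A$.

Take regular Floer data $(G_\nu,J_\nu)$ converging smoothly to $(G,J)$, with
$G_\nu=G$ near~$p$. The fundamental class is represented by a cycle of constant
orbits in which $p$ has non-zero coefficient, since $p$ is a local minimum
of~$G_\nu$. By assumption this cycle is a boundary. So there is a Floer
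cylinder $u_\nu$ that converges to $p$ as $s\to-\infty$. Its other asymptotic
orbit has action greater than~$\delta$. For large~$\nu$, that orbit is
therefore close to a non-constant orbit of~$G$, and it lies outside~$W$.

Shift $u_\nu$ so that $s=0$ is the first time at which $u_\nu(s,\cdot)$ meets
$\partial B$. The maximum principle confines the cylinders to a compact set,
and exactness excludes bubbling. So a subsequence converges in
$C^\infty_{\mathrm{loc}}$ to a Floer cylinder $u$ for $(G,J)$. The loop
$u(0,\cdot)$ lies in $\overline B$ and meets $\partial B$, and
\[ \delta\leq\act\bigl(u(s,\cdot)\bigr)\leq A\qquad\text{for all $s$.} \]

Since $u$ has finite energy, the loops $u(s_i,\cdot)$ converge to a
$1$-periodic orbit $x$ of $G$ for some sequence $s_i\to\infty$. If
$\act(x)=\delta$, then $u$ has zero energy and is independent of~$s$. It is then
an orbit of action $\delta$ in~$\overline B$, hence equal to~$p$. This is
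impossible, because $u$ meets $\partial B$. So $\act(x)>\delta$, and $x$ lies
outside~$W$.

Restrict $u$ to $[0,s_i]\times S^1$ with $i$ large, and cap off $u(0,\cdot)$
smoothly by a disc in~$U$. The result is a disc satisfying~(R1). As $G$
vanishes near $K\setminus U$, it satisfies (R2) and (R3) as well.

In the equivariant case~\cite{booa17}, the fundamental class already vanishes
over a finite-dimensional approximation $S^{2m+1}$ of $ES^1$. The Floer data
are then $S^1$-invariant families over this sphere, which we again choose to
converge to $(G,J)$. The action along the parametrised Floer cylinders is
monotone up to an error that tends to zero with $\nu\to\infty$. So a cylinder
contributing a generator over $p$ to the differential comes from a generator
over $p$ or from an orbit outside~$W$. The first case does not occur, since all
generators over $p$ have the same parity. The limit $u$ solves the Floer
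equation for the autonomous pair $(G,J)$, and the rest of the argument is
unchanged.\qed

\subsection{Curves with boundary on the zero section}

\begin{prop}
\label{prop:zero}
Let $Q$ be closed, connected and not simply connected. Let $K\subset T^*Q$ be a
disc bundle, and $U\subset\Int K$ an open neighbourhood of the zero section.
Then $(K,U)$ is $A$-ruled for some~$A$.
\end{prop}

\begin{proof}
Let $W$ be a slightly larger disc bundle, and $\kappa$ a non-trivial free
homotopy class of loops in~$Q$. We use Viterbo's theorem in the form proved by
Abouzaid~\cite{abou15}. It says that counting Floer half-cylinders
$[0,\infty)\times S^1\to T^*Q$ with boundary on $Q$ defines an isomorphism from
the symplectic homology in the class $\kappa$ to the homology of the
corresponding component of the free loop space, with coefficients in~$\Z_2$.
The target is non-zero. So the half-cylinder map is non-zero on the Floer
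homology at some finite slope, which does not depend on~$J$.

Take a Hamiltonian of that slope that vanishes on $W$ and is a convex function
of $r$ on the end. All its orbits in the class $\kappa$ lie outside~$W$, and all
half-cylinders in this class leave~$K$. Non-degeneracy and regularity can thus
be achieved by perturbing the Hamiltonian and $J$ outside $K$ only. We obtain a
half-cylinder that is $J$-holomorphic in~$K$. Since $\lambda_0$ and the
Hamiltonian vanish on~$Q$, its energy is the action of its asymptotic orbit,
and this is bounded independently of~$J$.

Do the same for the class of the reversed loops. The boundary loops of the two
half-cylinders bound an annulus in~$Q$, compatibly with the orientations. Glue
in this annulus, smooth the result inside~$U$, and truncate the two ends
outside~$K$. This gives a connected surface satisfying (R1) to~(R3).
\end{proof}

\subsection{Relation with the work of Fish--Hofer}
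The idea of proving almost existence by an adiabatic degeneration of the almost
complex structure comes from~\cite{fiho22}. There the curves themselves are
studied with the compactness theory of feral curves, and the outcome is a
periodic orbit on almost every level. Lemma~\ref{lem:area} lets us work with the
slices alone. This requires no control of the genus, and it keeps track of every
component of the slice, which is what the homological conclusion depends on.

Unlike the method of~\cite{geze12}, ours uses the domain bounded by the
hypersurface. It does not apply to the concave end of an abstract cobordism, and
it does not recover the orbit contractible in the hypersurface itself that is
found there in the Liouville case.

\end{document}
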